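\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\logic}[1]{\mathbf{#1}}
\newcommand{\Lo}{\logic{L}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\Can}[1]{\fr{F}^{\Lo}_{#1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\dia}{\lozenge}
\newcommand{\cont}{2^{\aleph_0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Elementary equivalence of canonical frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A normal modal logic has one canonical frame for each infinite number of variables. We show that these frames need not be elementarily equivalent, which settles a problem left open by \textsc{Goldblatt}. For $\logic{K}$, $\logic{K4}$, $\logic{S4}$, $\logic{GL}$ and many other logics, two of them are elementarily equivalent exactly when the two cardinals have the same second-order theory. We also determine all the extensions of $\logic{K4}$ whose canonical frames share one first-order theory.
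\end{abstract}
\maketitle

\section{Introduction}

Canonical frames are the usual meeting point of modal logic and first-order logic. To prove that a normal modal logic $\Lo$ is complete, one typically shows that its maximal consistent sets form a frame with some first-order property \cite{BdRV,CZ}. Conversely, a logic determined by an elementary class is valid in its canonical frames \cite{Fine}, although not every canonical logic arises in this way \cite{GHV}.

The construction has a parameter. For every infinite cardinal $\kappa$, the language with $\kappa$ variables gives a canonical frame $\Can{\kappa}$, and the familiar completeness proofs work for all $\kappa$ alike. It is therefore natural to ask how much these frames have in common. \textsc{Fine} \cite{Fine} raised this question for the validity of $\Lo$, and \textsc{Surendonk} \cite{Surendonk} studied isomorphisms between canonical frames. For first-order properties, the strongest general result we know of is due to \textsc{Goldblatt} \cite{Gold01}: the frames $\Can{\kappa}$ satisfy the same \emph{quasi-modal} sentences, that is, the same first-order sentences preserved under disjoint unions, generated subframes and bounded morphic images. This leaves the following problem (see \cite{Gold01,Gold16} for its background).
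\begin{quote}
\emph{Are the frames $\Can{\kappa}$, for $\kappa$ infinite, elementarily equivalent?}
\end{quote}
To our knowledge, no answer has been published, even for $\Lo=\logic{K}$.

We show that the answer is negative, and we measure the failure in two ways. First, for logics such as $\logic{K}$, $\logic{T}$, $\logic{K4}$, $\logic{S4}$, $\logic{Grz}$ and $\logic{GL}$, the first-order theory of $\Can{\kappa}$ carries exactly the same information as the full second-order theory of a set of size $\kappa$. Second, for an extension of $\logic{K4}$, the answer is positive if and only if the finite rooted frames of the logic have a bounded number of clusters.

We rely on a standard duality that also underlies the algebraic route to the \textsc{Goldblatt}~-~\textsc{Thomason} theorem \cite{GT}, as followed by \textsc{Teheux} \cite{Teheux} for \textsc{\L ukasiewicz} validity relations. On this route, one moves inside a variety by means of subalgebras and homomorphic images, and reads these moves on canonical frames as bounded morphic images and generated subframes. In \cite{Teheux}, this serves to bring a frame into a given class. We use the duality to plant, inside $\Can{\kappa}$, frames whose first-order properties force their topology to be large. The reduction to idempotent elements used in \cite{Teheux} then carries the negative answer over to finitely-valued logics.

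Here is the plan of the paper. The second section collects what we need about canonical frames. In the third section, we build first-order sentences that detect the size of an algebra in its canonical frame. The fourth section contains the main results (Theorems \ref{thm:main01} and \ref{thm:main02}), and the fifth lists some remaining questions. A back-and-forth argument is postponed to an Appendix.

Some ingredients come from outside modal logic. Two of our sentences are modelled on classical non-metrizable compact spaces, the double arrow and a variant of the \textsc{Tychonoff} plank \cite{Engelking}. The study of a space through the first-order theory of its closed sets is developed in \cite{HJRT}. Theorem \ref{thm:main01} is analogous to the interpretations of second-order logic in endomorphism semigroups of free algebras obtained by \textsc{Shelah} \cite{Shelah}.

\section{From modal algebras to canonical frames}

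We work in ZFC, with one unary modality $\dia$. A \emph{logic} is a consistent normal modal logic. An \emph{$\Lo$-frame} is a frame that validates $\Lo$, and similarly for modal algebras. First-order sentences are written with $R$ and equality, and $\equiv$ denotes elementary equivalence.

In a frame, $Rx$ is the set of successors of $x$ and $R^{-1}x$ the set of its predecessors. We put
\[
\up x=Rx\cup\{x\},\qquad \dn x=R^{-1}x\cup\{x\},\qquad \dia a=\{x\mid Rx\cap a\neq\varnothing\}.
\]
In a transitive frame, the \emph{cluster} of $x$ is $\up x\cap\dn x$. It is \emph{degenerate} if $x$ is irreflexive. The \emph{depth} of a finite transitive frame is the largest size of a chain of clusters.

As in \cite{Teheux}, we write $\alg{A}^+$ for the \emph{canonical frame} of a modal algebra $\alg{A}$. Its points are the ultrafilters of $\alg{A}$, and $xRy$ holds if $\dia a\in x$ for every $a\in y$. With the \textsc{Stone} topology, it is a \emph{modal space}: a compact Hausdorff zero-dimensional space in which every $Rx$ is closed and $\dia a$ is clopen for every clopen $a$. In a modal space the sets $R^{-1}x$ are closed too. Every modal space is the canonical frame of its algebra of clopen sets, and $\alg{A}$ is isomorphic to the algebra of clopen sets of $\alg{A}^+$. We write $\overline{C}$ for the closure of $C$. The topology is not part of the first-order language.

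\begin{prop}[{\cite{Gold89}, see also \cite[Section 4]{Teheux}}]\label{prop:dual}
If $f\colon\alg{A}\to\alg{B}$ is a homomorphism of modal algebras, then $x\mapsto f^{-1}(x)$ is a continuous bounded morphism $\alg{B}^+\to\alg{A}^+$. It is onto if $f$ is one-to-one. If $f$ is onto, it identifies $\alg{B}^+$, with its topology, with a closed generated subframe of $\alg{A}^+$.
\end{prop}

\begin{defn}
For any cardinal $\kappa$, let $\Can{\kappa}$ be the canonical frame of the free $\Lo$-algebra on the generators $p_i$, $i<\kappa$. Its points are identified with the maximal $\Lo$-consistent sets of formulas in these variables. In a model for these variables, the \emph{colour} $c(x)\in 2^\kappa$ of a point $x$ lists the truth values of the $p_i$ at $x$.
\end{defn}

We equip $\Can{\kappa}$ with its canonical valuation, so that $c$ is continuous. By the Truth Lemma, each point is the set of formulas true at it. In particular, bisimilar points are equal.

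\begin{lem}\label{lem:theory}
Consider a model for the variables $p_i$, $i<\kappa$, based on an $\Lo$-frame, and let $h(y)\in\Can{\kappa}$ be the set of formulas true at $y$. Then $h$ preserves colours and $Rh(y)=\overline{h(Ry)}$. Moreover, $h$ is the identity on any generated submodel that is also a generated submodel of the canonical model.
\end{lem}
\begin{proof}
We have $z\in Rh(y)$ if and only if every formula of $z$ is true at some successor of $y$, which means that every basic neighbourhood of $z$ meets $h(Ry)$. The last assertion is the Truth Lemma.
\end{proof}

The next lemma allows us to name closed sets by points.

\begin{lem}\label{lem:closure}
Let $X$ be a modal space and $C\subseteq E\subseteq X$, with $E$ closed. Assume that for every finite $S\subseteq C$ there is an $x$ with $S\subseteq\up x\subseteq E\cup\{x\}$. Then there is an $x$ with $C\subseteq\up x\subseteq E\cup\{x\}$.
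\end{lem}
\begin{proof}
Let $Q=\{x\mid\up x\subseteq E\cup\{x\}\}$. If $x\notin Q$, then $x$ has a successor $y\notin E\cup\{x\}$. Take a clopen set $a$ that contains $y$ and misses $E\cup\{x\}$. Then $\dia a\setminus a$ is a neighbourhood of $x$ that misses $Q$. Thus $Q$ is closed. By assumption, the closed sets $Q$ and $\dn s$, for $s\in C$, have the finite intersection property, so they have a common point.
\end{proof}

Finally, recall that if $\Lo\supseteq\logic{K4}$ and $k,d$ are finite, then the points of depth at most $d$ in $\Can{k}$ form a finite $\Lo$-frame, and every other point sees a point of depth $d$ \cite[Section 8.6]{CZ}. This has the following well-known consequence.

\begin{prop}\label{prop:locfin}
If $\Lo\supseteq\logic{K4}$ and the finite $\Lo$-frames have bounded depth, then $\Can{k}$ is a finite $\Lo$-frame for every finite $k$.
\end{prop}

\section{Testing cardinality with first-order sentences}

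We give three tests. The first applies to logics with deep frames and the second to logics with wide frames. The third applies to fewer logics but recovers much more information.

\subsection{Chains of nodes}

\begin{defn}
A \emph{node} of a transitive frame is a point $u$ such that $uRx$ or $xRu$ for every point $x$. In particular, nodes are reflexive. We write $u<v$ if $uRv$ and not $vRu$. Identifying nodes of the same cluster, we obtain a linear order, the \emph{node chain}. If $u<v$ and no node lies strictly between them, then $(u,v)$ is a \emph{jump}, and $u$ and $v$ are \emph{neighbours}.

Let $\delta$ be a first-order sentence saying that there is a point $r$ such that
\begin{enumerate}[(a)]
\item $\up r$ is a transitive generated subframe,
\item the node chain of $\up r$ has an interval $[v,w]$ with more than two elements, each of which has exactly one neighbour in $[v,w]$.
\end{enumerate}
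\end{defn}

\begin{lem}\label{lem:jumps}
In the node chain of a transitive modal space, every nonempty subset has a supremum, and every interval $[u,v]$ with $u<v$ contains a jump. There are at most as many jumps as clopen sets.
\end{lem}
\begin{proof}
The set $N=\bigcap_x(Rx\cup R^{-1}x)$ of nodes is closed. Let $\varnothing\neq S\subseteq N$. The closed sets $\overline{S}$, $Rs$ for $s\in S$, and $R^{-1}t$ for the upper bounds $t\in N$ of $S$, have the finite intersection property. A common point is a supremum of $S$ that lies in $\overline S$. Infima are obtained in the same way. In particular, a nonempty closed set of nodes has a greatest and a least element.

Let $u<v$ be nodes, and take a clopen set $a$ that contains $u$ and misses $Rv$. The clopen set $\dia a$ is closed under predecessors, contains $u$ and does not contain $v$. The greatest node in $\dia a$ and the least node outside $\dia a$ form a jump in $[u,v]$. If $(u,v)$ is itself a jump, it is recovered from $a$ in this way.
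\end{proof}

\begin{prop}\label{prop:deltasmall}
If $\alg{A}$ is a modal algebra and $\alg{A}^+\models\delta$, then $|\alg{A}|\geq\cont$.
\end{prop}
\begin{proof}
Take $r,v,w$ as in the definition of $\delta$. Then $\up r$ is a transitive modal space with at most $|\alg{A}|$ clopen sets. The jumps in $[v,w]$ partition this interval, so they form a chain with at least two elements. This chain is dense: if $(x,y)$ and $(x',y')$ were consecutive jumps, then $y$ would have the two neighbours $x$ and $x'$. It is complete by Lemma \ref{lem:jumps}. Hence it contains a copy of $\mathbb{Q}$ and, by taking suprema, a copy of $\mathbb{R}$. The last assertion of Lemma \ref{lem:jumps} concludes the proof.
\end{proof}

To satisfy $\delta$ within a given variety, we first produce many nodes and then remove the superfluous ones by passing to a subalgebra.

\begin{lem}\label{lem:manynodes}
Let $\Lo\supseteq\logic{K4}$ have finite frames of unbounded depth, and let $I$ be $\mathbb{R}\times\mathbb{Q}$ with the lexicographic order. There is an $\Lo$-algebra $\alg{B}$ with $|\alg{B}|\leq\cont$ such that $\alg{B}^+$ has nodes $u_i$, $i\in I$, with $u_i<u_j$ whenever $i<j$.
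\end{lem}
\begin{proof}
Some ultraproduct of finite $\Lo$-frames contains an infinite strictly ascending chain. By the \textsc{Ehrenfeucht}~-~\textsc{Mostowski} construction \cite[Lemma 5.1.3]{TZ}, there is an elementarily equivalent frame $\fr{M}$ with an order-indiscernible sequence $(y_i)_{i\in I}$ such that $y_iRy_j$ and not $y_jRy_i$ for $i<j$. The frame $\fr{M}$ is transitive. Its parametrically definable subsets form an $\Lo$-algebra, since this is expressed by first-order sentences that hold in all $\Lo$-frames.

The set $W=\bigcup_i Ry_i$ is a generated subframe that contains every $y_i$, so intersection with $W$ is a homomorphism of modal algebras. Hence the sets $q_i=W\cap R^{-1}y_i$ generate an $\Lo$-algebra $\alg{B}$ of subsets of $W$, and $|\alg{B}|\leq\cont$. We have $\dia q_i\subseteq q_i\subseteq q_j$ for $i\leq j$. Call a finite set $S\subseteq I$ a \emph{support} of $b\in\alg{B}$ if $b$ is the value of a term in the $q_i$, $i\in S$. In that case $b$ is the trace on $W$ of a set definable from the $y_i$, $i\in S$. We make two observations.
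\begin{enumerate}
\item\label{it:obs1} \emph{If $b\neq\varnothing$ has a support lying strictly above $m$, then $y_m\in\dia b$.} Indeed, by the definition of $W$ and transitivity, $y_{m'}\in\dia b$ for some $m'<m$, and indiscernibility applies.
\item\label{it:obs2} \emph{For all $b$ and $j$, the set $b\setminus q_j$ has a support in $\{i\mid i\geq j\}$.} Indeed, $W\setminus q_j$ is a generated subframe that misses $q_i$ for $i\leq j$. Replacing these $q_i$ by $\varnothing$ in a term for $b$ therefore does not change $b\setminus q_j$.
\end{enumerate}
For $i\in I$, put
\[
u_i=\{b\in\alg{B}\mid y_m\in b\text{ for all $m>i$ sufficiently close to $i$}\}.
\]
Since supports are finite and $I$ is dense without endpoints, indiscernibility shows that $u_i$ is an ultrafilter.

The frame $\alg{B}^+$ is transitive because $\Lo\supseteq\logic{K4}$. Let $x\in\alg{B}^+$, and suppose first that $q_j\in x$ for all $j>i$. Every $b\in u_i$ contains some $y_j$ with $j>i$, and then $q_j\subseteq\dia b$. Hence $xRu_i$. Suppose now that $q_j\notin x$ for some $j>i$. For $b\in x$, the set $b\setminus q_j$ is nonempty, so (\ref{it:obs1}) and (\ref{it:obs2}) give $y_m\in\dia b$ for all $m<j$. Hence $u_iRx$. Thus $u_i$ is a node.

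Finally, let $i<m<j$. Then $q_m\in u_i$ and $q_m\notin u_j$. As $\dia q_m\subseteq q_m$, we cannot have $u_jRu_i$, so $u_i<u_j$.
\end{proof}

\begin{prop}\label{prop:deltalarge}
Let $\Lo\supseteq\logic{K4}$ have finite frames of unbounded depth. There is an $\Lo$-algebra $\alg{C}$ with $|\alg{C}|\leq\cont$ such that $\alg{A}^+\models\delta$ for every modal algebra $\alg{A}$ that has $\alg{C}$ as a homomorphic image.
\end{prop}
\begin{proof}
Take $\alg{B}$ from Lemma \ref{lem:manynodes} and let $X=\alg{B}^+$. For each real $s\in[0,1]$, Lemma \ref{lem:jumps} provides a jump $(v_s,w_s)$ in $[u_{(s,0)},u_{(s,1)}]$. Then $w_s<v_{s'}$ for $s<s'$. Put
\[
P_s=R^{-1}v_s,\qquad Q_s=Rw_s,\qquad O_s=X\setminus(P_s\cup Q_s).
\]
The sets $P_s$ and $Q_s$ are closed and disjoint. Since $v_s$ and $w_s$ are nodes, every $x\in O_s$ satisfies $v_s<x<w_s$. So $O_s$ contains no node, and for $s<s'$ we have $P_s\cup O_s\subseteq P_{s'}$ and $O_{s'}\cup Q_{s'}\subseteq Q_s$.

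The initial segments of $[0,1]$ are the sets $[0,s)$ and $[0,s]$. For such a segment $J$, let
\[
Z_J=\bigcap_{s\in J}Q_s\cap\bigcap_{s\notin J}P_s.
\]
Then $v_s\in Z_{[0,s)}$ and $w_s\in Z_{[0,s]}$. The sets $Z_J$ and $O_s$, which we call \emph{pieces}, are pairwise disjoint and cover $X$. Order them by listing $Z_{[0,s)},O_s,Z_{[0,s]}$ for increasing $s$. Then $P_s$ is the union of the pieces before $O_s$, and $Q_s$ is the union of those after it. We claim that
\begin{equation}\label{eq:pieces}
\text{if $x$ lies in an earlier piece than $y$, then $x<y$.}
\end{equation}
Indeed, there is an $s$ such that either $x\in P_s$ and $y\notin P_s$, or $x\notin Q_s$ and $y\in Q_s$. In the first case $xRv_sRy$, and $yRx$ would give $y\in P_s$. The second case is symmetric.

Call $J$ \emph{proper} if $J\neq[0,1]$. If $J$ is proper, then every $x\in Z_J$ has a successor in $Z_J$. For $J=[0,s)$, take $v_s$. For $J=[0,s]$ with $s<1$, the closed sets $Rx\cap Q_s\cap P_{s'}$, for $s'>s$, form a chain, and each contains the corresponding $v_{s'}$. A common point is as required.

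Let $\alg{C}$ consist of the clopen sets that, for each proper $J$, contain $Z_J$ or miss it. It is a Boolean subalgebra of $\alg{B}$. Let $b\in\alg{C}$, let $J$ be proper, and let $x,x'\in Z_J$ with $xRy$ for some $y\in b$. By \eqref{eq:pieces}, either $y$ lies in a later piece, and then $x'Ry$, or $y\in Z_J$, and then $Z_J\subseteq b$. In both cases $x'\in\dia b$. So $\alg{C}$ is a subalgebra of $\alg{B}$, and Proposition \ref{prop:dual} gives a bounded morphism $\pi$ from $X$ onto $\alg{C}^+$.

The map $\pi$ is constant on $Z_J$ for proper $J$. It identifies no other points, because the following sets belong to $\alg{C}$:
\begin{itemize}
\item the clopen subsets of the open set $O_s$, which separate a point of $O_s$ from any other point;
\item the clopen sets that contain $P_s$ and miss $Q_s$, which separate $Z_J$ from $Z_{J'}$ when $s\in J'\setminus J$;
\item the clopen sets that miss $P_1$, which separate the points of $Z_{[0,1]}=Q_1$.
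\end{itemize}
Thus $\alg{C}^+$ is obtained from $X$ by contracting each $Z_J$, for $J$ proper, to a reflexive point $z_J$. By \eqref{eq:pieces}, we have $\alg{C}^+=\up z_\varnothing$, every $z_J$ is a node, and no point of any $O_s$ has become a node. The interval $[z_\varnothing,\pi(w_1)]$ of the node chain is therefore isomorphic to the chain of all initial segments of $[0,1]$. In that chain, the jumps are exactly the pairs $([0,s),[0,s])$. So $z_\varnothing$ witnesses $\delta$ in every frame that has $\alg{C}^+$ as a generated subframe. If $\alg{A}$ maps onto $\alg{C}$, then $\alg{A}^+$ is such a frame:
\[
\alg{B}^+\twoheadrightarrow\alg{C}^+\hookrightarrow\alg{A}^+.\qedhere
\]
\end{proof}

\subsection{Separation of closed sets}

\begin{defn}
Given points $r,u_1,\ldots,u_k$ of a frame, put $T=\up r\setminus\{r,u_1,\ldots,u_k\}$ and $[x]=\up x\cap T$. Call $x$ \emph{admissible} if $\up x\subseteq\up r\cup\{x\}$. Let $\nu_k$ be a first-order sentence saying that there are $r,u_1,\ldots,u_k$ with the following properties.
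\begin{enumerate}[(a)]
\item For every $t\in T$ there is an admissible $x$ with $[x]=\{t\}$, and for all admissible $x,y$ there is an admissible $z$ with $[z]=[x]\cup[y]$.
\item There are $a,b$, with $[a]$ and $[b]$ nonempty, such that no points $x,y$ satisfy
\begin{equation}\label{eq:sep}
[x]\cup[y]=T,\qquad [x]\cap[b]\subseteq[a]\cup\{x\},\qquad [y]\cap[a]\subseteq[b]\cup\{y\}.
\end{equation}
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:nusmall}
If $\alg{A}$ is a countable modal algebra, then no $\nu_k$ holds in $\alg{A}^+$.
\end{prop}
\begin{proof}
The topology of $\alg{A}^+$ is given by a metric $d$. Assume (a), and let $[a]$ and $[b]$ be nonempty. The sets
\[
C=\{t\in T\mid d(t,[a])\leq d(t,[b])\},\qquad D=\{t\in T\mid d(t,[b])\leq d(t,[a])\}
\]
are nonempty, closed in $T$, and cover $T$. Since $[a]$ and $[b]$ are closed in $T$, we have $C\cap[b]\subseteq[a]$ and $D\cap[a]\subseteq[b]$. By (a), every nonempty finite subset of $C$ is $[x]$ for an admissible $x$. Lemma \ref{lem:closure}, with $E=\overline{C}\cup\{r,u_1,\ldots,u_k\}$, gives a point $x$ such that $C\subseteq[x]\subseteq C\cup\{x\}$. Likewise, $D\subseteq[y]\subseteq D\cup\{y\}$ for some $y$. These points satisfy \eqref{eq:sep}, so (b) fails.
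\end{proof}

\begin{prop}\label{prop:nularge}
Let $\Lo\supseteq\logic{K4}$. Assume that the finite rooted $\Lo$-frames have bounded depth but an unbounded number of clusters. There are $k\geq0$ and an $\Lo$-algebra $\alg{C}$ with $|\alg{C}|=\aleph_1$ such that $\alg{A}^+\models\nu_k$ for every modal algebra $\alg{A}$ that has $\alg{C}$ as a homomorphic image.
\end{prop}
\begin{proof}
Contracting clusters to points, we obtain antisymmetric finite rooted $\Lo$-frames of bounded depth and unbounded size. Passing to generated subframes, we may assume that the set $M$ of immediate proper successors of the root $r$ is as large as we like. The points outside $M\cup\{r\}$ form a generated subframe $V$. Identifying the points of $V$ that satisfy the same variable-free formulas gives a bounded morphic image. We may therefore assume $|V|\leq|\Can{0}|$, and this bound is finite by Proposition \ref{prop:locfin}.

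Say that two points of $M$ have the same \emph{type} if they have the same successors in $V$ and are both reflexive or both irreflexive. The number of types is bounded, and identifying points of the same type gives a bounded morphic image. Keep a most frequent type, and contract each other type to a point. By the pigeonhole principle, we obtain a single finite frame $\fr{G}$ with root $r$ and universe $\{r\}\sqcup\{t\}\sqcup U$ with the following properties. The sets $U$ and $U\cup\{t\}$ are closed under successors, and the frame $\fr{G}_n$ obtained by replacing $t$ with $n$ mutually unrelated copies is an $\Lo$-frame for infinitely many $n$. Taking bounded morphic images, we see that this holds for all $n\geq1$.

Let $T=(\omega\cup\{\infty\})\times(\omega_1\cup\{\infty\})$, where each factor is the one-point compactification of a discrete set. Let $\mathcal{K}$ be the \textsc{Vietoris} space of nonempty closed subsets of $T$. It is a \textsc{Stone} space whose algebra of clopen sets is generated by the sets $\{C\mid C\cap a\neq\varnothing\}$, for $a$ clopen in $T$. On the topological sum $Y=U\sqcup T\sqcup\mathcal{K}$, define $R$ as follows:
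\begin{itemize}
\item points of $U$ have the same successors as in $\fr{G}$;
\item a point of $T$ sees the successors of $t$ in $U$, and itself if $t$ is reflexive;
\item a point $C\in\mathcal{K}$ sees the points of $U\cup C$, and itself if $r$ is reflexive.
\end{itemize}
Then $Y$ is a modal space, and its algebra $\alg{C}$ of clopen sets has size $\aleph_1$. The generated subframes $\up C$, for $C\in\mathcal{K}$, cover $Y$. Under a valuation of finitely many variables, identifying the points of $C$ of the same colour gives a bounded morphism from the model on $\up C$ onto a model on some $\fr{G}_n$. Hence $\alg{C}$ is an $\Lo$-algebra.

Let $\alg{A}$ map onto $\alg{C}$, so that $Y$ is a closed generated subframe of $\alg{A}^+$, and let $k=|U|$. As witnesses for $\nu_k$, take the point $T$ of $\mathcal{K}$ and the elements of $U$. The set they define is the space $T$. For every $x\in\alg{A}^+$ the set $[x]$ is closed in $T$, and every $C\in\mathcal{K}$ is an admissible point with $[C]=C$. This gives (a).

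For (b), choose $a$ and $b$ with $[a]=\{\infty\}\times(\omega_1\cup\{\infty\})$ and $[b]=(\omega\cup\{\infty\})\times\{\infty\}$. If $x,y$ satisfy \eqref{eq:sep}, then $[x]\cap[b]$ and $[y]\cap[a]$ are finite. So the set $N$ of those $n<\omega$ with $(n,\infty)\notin[x]$ is cofinite. For $n\in N$, the closed set $[x]$ contains only finitely many points $(n,\xi)$. Hence, for all but countably many $\xi<\omega_1$, we have $N\times\{\xi\}\subseteq[y]$, and so $(\infty,\xi)\in[y]$. This contradicts the finiteness of $[y]\cap[a]$.
\end{proof}

\subsection{Coding relations}

\begin{defn}
A logic is \emph{ample} if it is valid in all finite partial orders of depth at most $3$, or in all finite strict partial orders of depth at most $3$.
\end{defn}

Every logic contained in $\logic{Grz}$ or in $\logic{GL}$ is ample. In this subsection, we fix an ample logic $\Lo$ and an infinite cardinal $\kappa$. We also fix an alternative of the definition that $\Lo$ satisfies, and \emph{order} means partial order or strict partial order accordingly. In $\Can{\kappa}$, let $T$ be $\{x\mid Rx=\{x\}\}$ in the first case and $\{x\mid Rx=\varnothing\}$ in the second.

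By Lemma \ref{lem:theory} applied to one-point models, $T$ contains exactly one point of each colour. This point depends continuously on the colour, since a formula has finitely many variables. Hence $T$ is closed, and $c$ is a homeomorphism from $T$ onto $2^\kappa$.

Let $S$ be a finite generated subframe of $\Can{\kappa}$ that is an order of depth at most $2$. Adding a root of any colour gives a model on an $\Lo$-frame. By Lemma \ref{lem:theory},
\begin{equation}\label{eq:root}
\text{there is a point $x$ with $Rx=S\cup\{x\}$ (with $Rx=S$ in the strict case).}
\end{equation}
Let $\Gamma(z,a,b)$ be the formula $\exists y\,(y\neq z\wedge zRy\wedge yRa\wedge yRb)$.

\begin{lem}\label{lem:coding}
\begin{enumerate}
\item\label{it:cod1} Every nonempty closed set $C\subseteq T$ is $\up x\cap T$ for some $x$.
\item\label{it:cod2} Let $D\subseteq T$ be a discrete subspace, and let $G$ be a set of two-element subsets of $D$ with $|G|\geq2$. There is a point $z$ such that, for all distinct $a,b\in D$, we have $\Gamma(z,a,b)$ if and only if $\{a,b\}\in G$.
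\end{enumerate}
\end{lem}
\begin{proof}
(\ref{it:cod1}) By \eqref{eq:root} and Lemma \ref{lem:closure}, there is an $x$ with $\up x=C\cup\{x\}$. If $x\notin T$ we are done. If $x\in T$, then $\up x=\{x\}=C$.

(\ref{it:cod2}) For $e\in G$, let $y_e$ be given by \eqref{eq:root} for $S=e$, and put $C=\bigcup_{e\in G}\up y_e$. Finite unions of the sets $\up y_e$ are generated subframes and are orders of depth at most $2$. By \eqref{eq:root} and Lemma \ref{lem:closure}, there is a $z$ with $C\subseteq\up z\subseteq\overline{C}\cup\{z\}$. Since $|G|\geq2$, the point $z$ is none of the $y_e$. So $\Gamma(z,a,b)$ holds whenever $\{a,b\}\in G$.

Conversely, let $y$ witness $\Gamma(z,a,b)$ for distinct $a,b\in D$. Then $y\in\overline{C}$, and $y\notin T$ because $y$ has two successors. Choose clopen sets $V_a$ and $V_b$ that do not contain $y$ and satisfy $V_a\cap D=\{a\}$ and $V_b\cap D=\{b\}$. The neighbourhood $(\dia V_a\cap\dia V_b)\setminus(V_a\cup V_b)$ of $y$ contains a point $y'\in C$. This point has successors other than itself in both $V_a$ and $V_b$. Hence $y'=y_e$ for some $e\in G$ that meets $V_a$ and $V_b$, and so $e=\{a,b\}$.
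\end{proof}

Let $v\in T$. A set $D\subseteq T\setminus\{v\}$ is \emph{null at $v$} if every neighbourhood of $v$ contains all but finitely many of its points. By compactness, this means that $D$ is discrete and $D\cup\{v\}$ is closed. Subsets and finite unions of sets null at $v$ are null at $v$. We write $D_v(x)$ for $(\up x\cap T)\setminus\{v\}$.

\begin{lem}\label{lem:null}
Let $v\in T$.
\begin{enumerate}
\item\label{it:null1} The sets null at $v$ are exactly the sets $D_v(u)$ such that for every $a\in D_v(u)$ there is an $x$ with $D_v(x)=D_v(u)\setminus\{a\}$.
\item\label{it:null2} If $D$ is null at $v$, then $|D|\leq\kappa$, and some set of size $\kappa$ is null at $v$ and disjoint from $D$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{it:null1}) By Lemma \ref{lem:coding} (\ref{it:cod1}), every null set has the form $D_v(u)$, and so do its subsets. Conversely, $D_v(u)\cup\{v\}$ is always closed, and the condition makes $D_v(u)$ discrete because the sets $\up x$ are closed.

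(\ref{it:null2}) The point $v$ has a base of $\kappa$ neighbourhoods, each omitting finitely many points of $D$. So $|D|\leq\kappa$. Partition $\kappa$ into sets $J_i$, $i<\kappa$, of size $\kappa$. For each $i$, there are $2^\kappa$ points of $T$ whose colour agrees with $c(v)$ outside $J_i$. Choose such a point $w_i\notin D\cup\{v\}$. The $w_i$ are distinct. They form a null set, because a basic neighbourhood of $v$ in $T$ constrains finitely many coordinates.
\end{proof}

Let $\mathrm{Th}_2(\kappa)$ be the set of sentences of full second-order logic, with no non-logical symbols, that are true in a set of size $\kappa$.

\begin{prop}\label{prop:interpret}
From a second-order sentence $\sigma$ one can compute a first-order sentence $\sigma^*$, which does not depend on $\kappa$, such that $\Can{\kappa}\models\sigma^*$ if and only if $\sigma\in\mathrm{Th}_2(\kappa)$.
\end{prop}
\begin{proof}
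On an infinite set, tuples can be coded by a pairing function, which is given by its two projections. So we may assume that all relation variables of $\sigma$ are binary.

A \emph{code at $v\in T$} is a tuple $(u,u',z_1,z_2)$ such that
\begin{itemize}
\item $A=D_v(u)$ and $P=D_v(u')$ are nonempty, disjoint and null at $v$;
\item for $i=1,2$, the set $\{(p,a)\in P\times A\mid\Gamma(z_i,p,a)\}$ is a function $f_i\colon P\to A$;
\item $(f_1,f_2)$ is a bijection from $P$ onto $A\times A$.
\end{itemize}
We call $A$ the \emph{domain} of the code. Being a code is a first-order property by Lemma \ref{lem:null} (\ref{it:null1}). Every set $A$ of size $\kappa$ that is null at $v$ is the domain of a code. Indeed, Lemma \ref{lem:null} (\ref{it:null2}) gives a disjoint null set $P$ of size $\kappa$. Choose a bijection $(f_1,f_2)\colon P\to A\times A$, and apply Lemma \ref{lem:coding} (\ref{it:cod2}) to the discrete set $A\cup P$ and to $G=\{\{p,f_i(p)\}\mid p\in P\}$, for $i=1,2$.

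Translate $\sigma$ into a first-order formula $\sigma'$ about $v$ and a code as follows. Relativize the individual quantifiers to $A$, replace each relation variable $S$ by a new unrestricted individual variable $x_S$, and replace $S(a,b)$ by
\[
\exists p\,\big(p\in P\cap D_v(x_S)\wedge f_1(p)=a\wedge f_2(p)=b\big).
\]
Every subset of $P$ is null, so it has the form $D_v(x)$. Hence a code satisfies $\sigma'$ if and only if $\sigma$ is true in its domain.

Let $\sigma^*$ say that, for every $v\in T$, every set null at $v$ is contained in the domain of a code at $v$ that satisfies $\sigma'$. By Lemma \ref{lem:null} (\ref{it:null2}), every null set is contained in a null set of size $\kappa$. So $\sigma^*$ holds if $\sigma\in\mathrm{Th}_2(\kappa)$. Conversely, applying $\sigma^*$ to a null set of size $\kappa$ gives a domain of size exactly $\kappa$ in which $\sigma$ is true.
\end{proof}

\section{Elementary equivalence theorems}

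The tests of the previous section tell canonical frames apart. We complement them with two results in the opposite direction.

\begin{prop}\label{prop:converse}
Let $\Lo$ be recursively enumerable. From a first-order sentence $\alpha$ one can compute a second-order sentence $\alpha^\circ$ such that, for every infinite $\kappa$, we have $\Can{\kappa}\models\alpha$ if and only if $\alpha^\circ\in\mathrm{Th}_2(\kappa)$.
\end{prop}
\begin{proof}
The structure $\mathrm{HF}(P)$ of hereditarily finite sets over an infinite set $P$ of atoms has size $|P|$. A second-order formula expresses that a subset $P$ and a binary relation turn the universe into a copy of $\mathrm{HF}(P)$. Regard the atoms as propositional variables. The set of modal formulas, the connectives, and the set of substitution instances of members of $\Lo$ are then first-order definable in $\mathrm{HF}(P)$, independently of $P$. Being a maximal $\Lo$-consistent set is thus a definable property of subsets of the universe, and $R$ is a definable relation between such subsets. The sentence $\alpha^\circ$ asserts that there is a copy of $\mathrm{HF}(P)$ on the universe for which $\alpha$ holds when its quantifiers range over these subsets.
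\end{proof}

The proof of the next result is given in the Appendix.

\begin{prop}\label{prop:bounded}
If $\Lo\supseteq\logic{K4}$ and the finite rooted $\Lo$-frames have a bounded number of clusters, then $\Can{\kappa}\equiv\Can{\lambda}$ for all infinite $\kappa$ and $\lambda$.
\end{prop}

We can now state the two main results.

\begin{thm}\label{thm:main01}
Let $\Lo$ be an ample logic, and let $\kappa$ and $\lambda$ be infinite.
\begin{enumerate}
\item\label{it:m1} If $\Can{\kappa}\equiv\Can{\lambda}$, then $\mathrm{Th}_2(\kappa)=\mathrm{Th}_2(\lambda)$.
\item\label{it:m2} If $\Lo$ is recursively enumerable, then the converse holds, and the first-order theory of $\Can{\kappa}$ is many-one equivalent to $\mathrm{Th}_2(\kappa)$.
\item\label{it:m3} If $\Can{\kappa}$ and $\Can{\lambda}$ are isomorphic as frames, then $\kappa=\lambda$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:main02}
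For a logic $\Lo\supseteq\logic{K4}$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item\label{it:k1} $\Can{\kappa}\equiv\Can{\lambda}$ for all infinite $\kappa$ and $\lambda$.
\item\label{it:k2} $\Can{\aleph_0}\equiv\Can{\kappa}$ for some $\kappa\geq\cont$.
\item\label{it:k3} The finite rooted transitive $\Lo$-frames have a bounded number of clusters.
\end{enumerate}
Moreover, (\ref{it:k2}) implies (\ref{it:k3}) for every logic $\Lo$, transitive or not.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main01}]
Assertions (\ref{it:m1}) and (\ref{it:m2}) follow from Propositions \ref{prop:interpret} and \ref{prop:converse}. By Lemma \ref{lem:null} (\ref{it:null1}), a frame isomorphism preserves and reflects null sets. By Lemma \ref{lem:null} (\ref{it:null2}), the largest size of a null set in $\Can{\kappa}$ is $\kappa$. This gives (\ref{it:m3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main02}]
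Clearly (\ref{it:k1}) implies (\ref{it:k2}), and (\ref{it:k3}) implies (\ref{it:k1}) by Proposition \ref{prop:bounded}. Let $\Lo$ be any logic for which (\ref{it:k3}) fails. Then Proposition \ref{prop:deltalarge} or Proposition \ref{prop:nularge} applies to the least logic containing $\Lo$ and $\logic{K4}$. We obtain an $\Lo$-algebra $\alg{C}$ of size at most $\cont$ and a sentence $\chi$, equal to $\delta$ or to some $\nu_k$, that holds in the canonical frame of every modal algebra mapping onto $\alg{C}$. For $\kappa\geq\cont$, the free $\Lo$-algebra on $\kappa$ generators maps onto $\alg{C}$, so $\Can{\kappa}\models\chi$. The free $\Lo$-algebra on $\aleph_0$ generators is countable, so $\Can{\aleph_0}\not\models\chi$ by Propositions \ref{prop:deltasmall} and \ref{prop:nusmall}. Thus (\ref{it:k2}) fails.
\end{proof}

\begin{ex}
Let $\Lo$ be one of $\logic{K}$, $\logic{T}$, $\logic{K4}$, $\logic{S4}$, $\logic{Grz}$ and $\logic{GL}$. Each $\aleph_n$, for $n<\omega$, is characterized by a second-order sentence, so the frames $\Can{\aleph_n}$ are pairwise not elementarily equivalent. The first-order theory of the usual canonical frame $\Can{\aleph_0}$ is many-one equivalent to true second-order arithmetic. By Propositions \ref{prop:deltasmall} and \ref{prop:deltalarge}, we have $\Can{\kappa}\models\delta$ exactly when $\kappa\geq\cont$. In particular, $\Can{\aleph_1}\models\delta$ is equivalent to the continuum hypothesis.

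Among logics that are not ample, $\logic{S5}$ and $\logic{K45}$ satisfy the conditions of Theorem \ref{thm:main02}, while $\logic{S4.2}$, $\logic{S4.3}$ and $\logic{GL.3}$ do not.
\end{ex}

We turn to the variety $\mathcal{MMV}_n$ of modal algebras for \textsc{\L ukasiewicz} $(n+1)$-valued logic, with one unary modality. The idempotent elements of $\alg{A}\in\mathcal{MMV}_n$ form a Boolean modal algebra $\mathfrak{B}(\alg{A})$, and the canonical frame of $\alg{A}$ is isomorphic to $\mathfrak{B}(\alg{A})^+$ \cite[Section 3.2]{Teheux}.

\begin{cor}\label{cor:mv}
Let $\mathcal{V}$ be a subvariety of $\mathcal{MMV}_n$ that contains the Boolean complex algebras of finite rooted transitive frames with arbitrarily many clusters. For $\kappa\geq\cont$, the canonical frames of the free $\mathcal{V}$-algebras on $\aleph_0$ and on $\kappa$ generators are not elementarily equivalent.
\end{cor}
\begin{proof}
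The Boolean members of $\mathcal{V}$ are the $\Lo$-algebras for a logic $\Lo$ that fails condition (\ref{it:k3}). Take $\alg{C}\in\mathcal{V}$ and $\chi$ as in the proof of Theorem \ref{thm:main02}. If $\alg{A}$ is free on $\kappa$ generators, there is a homomorphism $f$ from $\alg{A}$ onto $\alg{C}$. For $a\in\alg{A}$, the element $a^n$ is idempotent and $f(a^n)=f(a)$. So $f$ maps $\mathfrak{B}(\alg{A})$ onto $\alg{C}$, and $\mathfrak{B}(\alg{A})^+\models\chi$. If $\alg{A}$ is free on $\aleph_0$ generators, then $\mathfrak{B}(\alg{A})$ is countable and $\chi$ fails in its canonical frame.
\end{proof}

\section{Conclusions and further research}

The first-order theory of a canonical frame can depend on the number of variables as strongly as second-order logic allows. We end with some remarks and questions.

\begin{enumerate}[(I)]
\item By the theorem of \cite{Gold01}, a sentence that separates two frames $\Can{\kappa}$ and $\Can{\lambda}$ is never quasi-modal. Our results show that a restriction on the sentences is needed in that theorem, even for logics such as $\logic{K}$ and $\logic{S4}$ that are valid in all their canonical frames.

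\item Some logics fail the conditions of Theorem \ref{thm:main02} without being ample. For them, we have not determined which cardinals give equivalent frames. For instance, if $\Lo=\logic{S4.3}$, is $\Can{\aleph_0}\equiv\Can{\aleph_1}$ when the continuum hypothesis fails?

\item Outside the extensions of $\logic{K4}$, Theorem \ref{thm:main02} gives only a necessary condition. It remains to find a criterion for other families, such as the logics of symmetric frames or the superintuitionistic logics.

\item Corollary \ref{cor:mv} does not use the unary predicates with which \cite{Teheux} records the truth values available at each world. It would be interesting to extend the positive half of Theorem \ref{thm:main02} to these enriched frames.
\end{enumerate}

\appendix
\section{Back and forth with boundedly many clusters}

This appendix proves Proposition \ref{prop:bounded}. Throughout, $\Lo\supseteq\logic{K4}$, the finite rooted $\Lo$-frames have at most $m$ clusters, and $\kappa,\lambda$ are infinite. The canonical frames of $\Lo$ are transitive.

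\begin{defn}
A \emph{similarity} between two transitive frames with finitely many clusters is a bijection between their sets of clusters that preserves and reflects $R$, and such that corresponding clusters have the same finite size or are both infinite. In particular, degenerate clusters correspond to degenerate clusters.
\end{defn}

\begin{lem}\label{lem:similar}
For $x\in\Can{\kappa}$, the frame $\up x$ has at most $m$ clusters, and every frame similar to $\up x$ is an $\Lo$-frame.
\end{lem}
\begin{proof}
Restriction to a set of $k<\omega$ variables is a bounded morphism $\pi\colon\Can{\kappa}\to\Can{k}$ by Proposition \ref{prop:dual}. By Proposition \ref{prop:locfin}, $\pi(\up x)$ is a finite rooted $\Lo$-frame. Given a finite set $S\subseteq\up x$, we can choose the variables so that $\pi$ is one-to-one and reflects $R$ on $S$. Hence $S$ meets at most $m$ clusters, which proves the first assertion.

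Let $\fr{H}$ be similar to $\up x$, and consider a valuation of $\ell$ variables on $\fr{H}$. Let $S$ contain $\min(|C|,2^\ell)$ points of each cluster $C$ of $\up x$, and choose $\pi$ as above. The clusters of $\pi(\up x)$ are then the sets $\pi(C)$. They are related as in $\up x$, and $|\pi(C)|\geq\min(|C|,2^\ell)$. Identifying the points of $\fr{H}$ that have the same cluster and the same colour gives a bounded morphic image of our model. Its frame is also a bounded morphic image of $\pi(\up x)$, by mapping each cluster onto the corresponding one. So every member of $\Lo$ in these $\ell$ variables is true in the model.
\end{proof}

A cluster $C$ of $\Can{\kappa}$ is closed, so $c(C)$ is closed in $2^\kappa$. We call $C$ \emph{full} if $c(C)=2^\kappa$. The \emph{roof} of $C$ is the set of points outside $C$ that are seen from $C$.

\begin{lem}\label{lem:full}
\begin{enumerate}
\item\label{it:full1} Two full clusters with the same roof are equal.
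\item\label{it:full2} If the roof of a cluster $C$ is generated by a nondegenerate cluster $D$, then $D$ is not full.
\end{enumerate}
\end{lem}
\begin{proof}
For (\ref{it:full1}), link the points of the two clusters that have the same colour. For (\ref{it:full2}), if $D$ were full, link the points of $C$ to the points of $D$ of the same colour. In both cases, adding the identity on the roof gives a bisimulation, so linked points are equal. This proves (\ref{it:full1}), and in (\ref{it:full2}) it contradicts $C\cap D=\varnothing$.
\end{proof}

A \emph{match} is a similarity between generated subframes $U\subseteq\Can{\kappa}$ and $U'\subseteq\Can{\lambda}$, each with finitely many clusters and possibly empty, that preserves and reflects fullness.

\begin{lem}\label{lem:extend}
Consider a match between $U$ and $U'$, and let $C$ be a cluster outside $U$ whose roof is contained in $U$. Then the match extends to $U\cup C$.
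\end{lem}
\begin{proof}
Let $V$ be the roof of $C$, and let $V'\subseteq U'$ correspond to $V$. The set $V'$ is a closed generated subframe. If $V'$ is generated by a nondegenerate cluster $D'$, put $O=2^\lambda\setminus c(D')$. Otherwise put $O=2^\lambda$. The set $O$ is open. It is nonempty by Lemma \ref{lem:full} (\ref{it:full2}), because matches reflect fullness.

If $C$ is full, let $K=2^\lambda$. Otherwise, let $K\subseteq O$ be a closed proper subset of $2^\lambda$ that has size $|C|$ if $C$ is finite, and is infinite if $C$ is infinite. There are infinitely many such sets $K$.

Form a model by placing $K$, as a single cluster, below the generated submodel $V'$. Make this cluster degenerate if and only if $C$ is degenerate, and give each $y\in K$ the colour $y$. The frame is similar to $C\cup V$, so it is an $\Lo$-frame by Lemma \ref{lem:similar}. Let $h$ be the map into $\Can{\lambda}$ given by Lemma \ref{lem:theory}. It is the identity on $V'$ and is one-to-one on $K$. It is continuous on $K$: all points of $K$ have the same successors, so the truth of a formula at $y\in K$ depends on finitely many coordinates of $y$. Hence $h(K)$ is closed, and for $y\in K$,
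\[
Rh(y)=\begin{cases}V'&\text{if $C$ is degenerate,}\\ V'\cup h(K)&\text{otherwise.}\end{cases}
\]

Suppose that $h(y)\in V'$ for some $y\in K$. Then $h(y)$ is reflexive and generates $V'$, and its cluster $D'$ contains $h(K)$. Thus $K\subseteq c(D')$, which is impossible because $K$ meets $O$. So $h(K)$ misses $V'$. It follows that $h(K)$ is a cluster with roof $V'$ and set of colours $K$, and that it is degenerate if and only if $C$ is.

It remains to ensure that $h(K)$ lies outside $U'$. If $C$ is not full, distinct choices of $K$ give distinct clusters, so some choice works. If $C$ is full and $h(K)\subseteq U'$, then $U$ contains a full cluster with roof $V$. By Lemma \ref{lem:full} (\ref{it:full1}), this cluster is $C$, a contradiction. We extend the match by sending $C$ to $h(K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Consider the finite partial injections $g$ from $\Can{\kappa}$ to $\Can{\lambda}$ for which some match sends the cluster of $x$ to the cluster of $g(x)$, for every $x$ in the domain of $g$. They are partial isomorphisms, and the empty map is one of them.

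Let $g$ be such a map and let $x$ be a point outside its domain. By Lemma \ref{lem:similar}, $\up x$ has finitely many clusters. Adding the missing ones from the top down by Lemma \ref{lem:extend}, we extend the match so that it covers $x$. The cluster corresponding to that of $x$ has the same finite size or is infinite, so it contains a point outside the range of $g$. Thus $g$ extends to $x$. The same argument applies with $\kappa$ and $\lambda$ exchanged. We have obtained a back-and-forth system, and so $\Can{\kappa}\equiv\Can{\lambda}$.
\end{proof}

\end{document}
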